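\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath,amscd}
\usepackage[T1]{fontenc}

\newcommand{\har}{{\upharpoonright}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\baire}{\omega^\omega}
\newcommand{\btree}{\omega^{<\omega}}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
\newcommand{\cat}{{}^\smallfrown}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{claim}{Claim}

\title{A short proof of the Solecki dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Pawlikowski and Sabok, extending work of Solecki and Zapletal,
  showed that a function with analytic graph is a countable union of
  continuous functions unless it contains a topological copy of the
  Pawlikowski function. We give a short, self-contained proof. It
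  builds a single scheme of basic open sets, indexed by finite
  sequences of guesses at a point of the Baire space.
\end{abstract}

\maketitle

\section{Introduction}

Lusin asked whether every Borel function is a countable union of
continuous partial functions. The answer is negative, and the basic
counterexample is the function $P$ of \cite{CMPS}. Besides its usual
\textit{Baire topology}, the set $\baire$ carries the \textit{Cantor
topology}: the product topology obtained when each factor $\omega$ is
made into a sequence $1,2,3,\dots$ converging to $0$. The Cantor
topology is compact, metrizable and coarser than the Baire topology.
The function $P$ is the identity map of $\baire$, with the Cantor
topology on the domain and the Baire topology on the range.

Let $H$ be the Hilbert cube. The subject of this note is the following
theorem of Pawlikowski and Sabok \cite[Theorem 1]{PS1}.

\begin{theorem}\label{main}
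  Let $\dot A,\ddot A\subseteq H$ be analytic and let
  $A:\dot A\to\ddot A$ be a function with analytic graph. Exactly one
  of the following holds.
  \begin{enumerate}
  \item $A$ is covered by countably many continuous partial functions.
  \item There are topological embeddings $\dot\varphi$ of $\baire$
    with the Cantor topology into $\dot A$, and $\ddot\varphi$ of
    $\baire$ with the Baire topology into $\ddot A$, which make this
    diagram commute:
    $$
    \begin{CD}
      \baire @>\ddot\varphi>> \ddot A\\
      @AA P A @AA A A\\
      \baire @>\dot\varphi>> \dot A
    \end{CD}
    $$
  \end{enumerate}
\end{theorem}

The case of Baire class 1 is due to Solecki \cite[Theorem 4.1]{Sol},
who used effective descriptive set theory. Zapletal
\cite[Corollary 2.3.48]{Zap} passed to Borel functions on $\baire$ by
Borel determinacy. Direct constructions appear in Sabok's preprint
\cite{Sab} and in \cite{PS1}; see also \cite{PS2}. Debs \cite{Debs}
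obtained an effective version. Lutz \cite{Lutz} gave a short derivation
of a weaker statement for Borel functions, with a continuous Weihrauch
reduction in place of the embeddings, from the Posner--Robinson theorem
and Borel determinacy. Marks and Montalb\'an \cite{MM} have announced a
dichotomy for higher Baire classes, proved by a priority argument.

The closest predecessors of our proof are \cite{Sab} and \cite{PS1},
and it is with these two that we have compared it in detail. Both
attach a set to each $\sigma\in\btree$, and most of their work goes
into keeping these sets close to one another in the Hausdorff metric,
so that $\dot\varphi$ will be continuous. We use a different index
set. We make successive guesses at a point $x\in\baire$ and attach one
basic open set to each finite \textit{history} of guesses. The
histories form a tree in two ways, one for each topology, and both
continuity statements follow from the nesting of open sets. This
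removes the Hausdorff metric estimates and the finite approximations
needed to preserve them, as well as the cylinders and the auxiliary
tree on $\omega\times\omega$ of \cite{PS1}. What remains is a single
inductive step, the same at every node. The only fact about analytic
sets that we use is that they are projections of closed sets.

Several ideas are borrowed. The shrinking sets $C_r$ of
Section~\ref{sec:scheme} and their invariants (iv) and (v) are adapted
from \cite{Sab} and \cite{PS1}. Lemma~\ref{lem:shadow} is a pointwise
form of \cite[Lemma 2]{Sab}, and the pigeonhole argument of
Claim~\ref{cl:harmless} is a form of the one in
\cite[Lemmas 2 and 5]{PS1}. The guesses are an instance of the method
of true stages, which goes back to Dekker \cite{Dek}; see \cite{DGHT}
for its use in descriptive set theory. No result from these papers is
assumed.

\section{Notation}

For a finite sequence $\sigma$, its length is $\lh\sigma$, and
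$\sigma^*$ is the result of deleting its last entry. The string of $n$
zeros is $0^n$. For $\sigma\in\btree$ let
$[\sigma]=\{x\in\baire:\sigma\subseteq x\}$.

Let $E=\baire\times H\times H$, with the Baire topology on the first
factor. Give $E$ the maximum of complete compatible metrics on the
factors. The second and third coordinates of $w\in E$ are denoted by
$\dot w$ and $\ddot w$. For $X\subseteq E$ and $U,V\subseteq H$ put
\begin{align*}
  \dot X&=\{\dot w:w\in X\}, &
  X|U&=\{w\in X:\dot w\in U\},\\
  \ddot X&=\{\ddot w:w\in X\}, &
  X^V&=\{w\in X:\ddot w\notin\cl V\}.
\end{align*}

Neighborhoods are always open. Fix a countable base $\mathcal B$ of
$H$ consisting of nonempty sets, with $H\in\mathcal B$. A \textit{box}
is a set $[\sigma]\times U\times V$ with $U,V\in\mathcal B$. The boxes
form a countable base of $E$.

\section{The dichotomy}

We first recall why the alternatives exclude each other (cf.\
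\cite{CMPS}). If both held, $\baire$ would be a union of countably many
sets on each of which $P$ is continuous. By the Baire category theorem
one of them, $X$, is dense in some $[\sigma]$ in the Baire topology.
Pick $x\in X\cap[\sigma\cat0]$. For $k>\lh\sigma$ pick $x_k\in X$ which
agrees with $x$ below $k$, except that $x_k(\lh\sigma)=k$. Then
$x_k\to x$ in the Cantor topology but not in the Baire topology, a
contradiction.

From now on we assume that (1) fails, and we prove (2). Since the graph
of $A$ is analytic in $H\times H$, there is a closed $W\subseteq E$
with
$$A=\{(\dot w,\ddot w):w\in W\}.$$
Call $X\subseteq W$ \textit{null} if $\{(\dot w,\ddot w):w\in X\}$ is
covered by countably many continuous partial functions, and
\textit{positive} otherwise. The null sets form a $\sigma$-ideal, and
``almost every'' refers to this ideal. The set $W$ is positive. If
$\ddot X$ is finite, then $X$ is null.

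\subsection{Shadows}

The \textit{shadow} of $X\subseteq W$ is
$$\sh(X)=\{w\in W: X|U\text{ is positive for every neighborhood
}U\text{ of }\dot w\}.$$
The shadow grows with $X$. Moreover,
\begin{equation}\label{eq:union}
  \sh(X\cup Y)=\sh(X)\cup\sh(Y),
\end{equation}
because if $X|U$ and $Y|U'$ are null, then so is
$(X\cup Y)|(U\cap U')$.

\begin{lemma}\label{lem:shadow}
  Let $X\subseteq W$. For almost every $w\in X$ we have
  $w\in\sh(X^V)$ for all sufficiently small neighborhoods $V$ of
  $\ddot w$.
\end{lemma}

\begin{proof}
  Let $M$ be the union of all null sets of the form $X^V|U$ with
  $U,V\in\mathcal B$. Then $M$ is null. Let $Z$ be the set of those
  $w\in X\setminus M$ such that $w\notin\sh(X^V)$ whenever
  $\ddot w\in V\in\mathcal B$.

  Suppose that $w\in Z$ and $\ddot w\in V\in\mathcal B$. There is
  $U\in\mathcal B$ with $\dot w\in U$ and $X^V|U$ null. This null set
  is contained in $M$, so it misses $Z$. In other words,
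  $\ddot z\in\cl V$ for every $z\in Z|U$. It follows that
  $A\har\dot Z$ is continuous, so $Z$ is null.

  Each $w\in X\setminus(M\cup Z)$ lies in $\sh(X^V)$ for some
  neighborhood $V$ of $\ddot w$, and then also for every smaller one.
\end{proof}

\subsection{Guesses and histories}

The \textit{weight} of $\sigma\in\btree$ is
$$\|\sigma\|=\lh\sigma+\sum_{i<\lh\sigma}\sigma(i).$$
There are finitely many strings of a given weight. None of them
properly extends another, so any two are compared in the lexicographic
order $\lex$ at their first difference.

Say that $\sigma$ \textit{fits} $x\in\baire$ if
$\sigma(i)\in\{0,x(i)\}$ for all $i<\lh\sigma$. The \textit{$n$-th
guess} $g_n(x)$ is the $\lex$-greatest string of weight $n$ that fits
$x$. It exists because $0^n$ fits $x$. For instance, if $x$ begins with
$3,1$, then $g_0(x),\dots,g_6(x)$ are
$$\emptyset,\quad\langle0\rangle,\quad\langle0,0\rangle,\quad
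\langle0,1\rangle,\quad\langle3\rangle,\quad\langle3,0\rangle,\quad
\langle3,1\rangle.$$

\begin{lemma}\label{lem:guess}\mbox{}
  \begin{itemize}
  \item[(a)] Each $g_n$ is locally constant in the Cantor topology.
  \item[(b)] If $n=\|x\har k\|$, then $g_n(x)=x\har k$.
  \item[(c)] If $\tau\subseteq g_n(x)$ and $\|\tau\|\leq m\leq n$, then
    $\tau\subseteq g_m(x)$. In particular, $g_{\|\tau\|}(x)=\tau$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (a) Whether $\sigma$ fits $x$ is decided by finitely many conditions
  $x(i)=j$ with $j>0$, and these are clopen in the Cantor topology.
  Only finitely many $\sigma$ have weight $n$.

  (b) The string $x\har k$ fits $x$, and every string that fits $x$ is
  bounded by $x$ coordinatewise.

  (c) Appending zeros to a string that fits $x$ gives a string that
  fits $x$. So the maximality of $g_m(x)$ and of $g_n(x)$ yields
  $$\tau\cat0^{n-\|\tau\|}\ \lex\ g_m(x)\cat0^{n-m}\ \lex\ g_n(x).$$
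  Both outer strings extend $\tau$, so the middle one cannot disagree
  with $\tau$ at any place. Hence one of $\tau$ and $g_m(x)$ extends
  the other. As $\|\tau\|\leq m$, we get $\tau\subseteq g_m(x)$.
\end{proof}

A \textit{history} is a sequence of the form
$$h_n(x)=\langle g_0(x),\dots,g_n(x)\rangle.$$
Let $T$ be the set of all histories. It has finitely many elements of
each length, and the shortest is the \textit{root}
$o=\langle\emptyset\rangle$. Any other history $u=h_n(x)$ has a
\textit{predecessor} $u^*=h_{n-1}(x)$ and a \textit{parent}
$$p(u)=h_m(x),\quad\text{where }m=\|g_n(x)^*\|<n.$$
Both are proper initial segments of $u$ and depend on $u$ alone. The
\textit{ancestors} of $u$ are $u,p(u),p(p(u)),\dots,o$.

By Lemma~\ref{lem:guess}(c), the last entry of $p(h_n(x))$ is
$g_n(x)^*$. Inductively, the ancestors of $h_n(x)$ are the histories
$h_{\|\tau\|}(x)$ with $\tau\subseteq g_n(x)$. The same lemma gives
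$g_n(x)^*\subseteq g_{n-1}(x)$. Therefore
\begin{equation}\label{eq:anc}
  p(u)\text{ is an ancestor of }u^*\text{ for every }u\neq o.
\end{equation}

Finally, the \textit{true histories} of $x$ are
$$t_k(x)=h_{\|x\har k\|}(x)\qquad(k<\omega).$$
By Lemma~\ref{lem:guess}(b), the last entry of $t_k(x)$ is $x\har k$,
and so $p(t_{k+1}(x))=t_k(x)$. By Lemma~\ref{lem:guess}(a), each $h_n$
is locally constant in the Cantor topology. Hence each $t_k$ is locally
constant in the Baire topology.

\subsection{The two embeddings}

In Section~\ref{sec:scheme} we find boxes $O_u$, for $u\in T$, each of
which meets $W$, such that for all $u,u'\neq o$:
\begin{itemize}
\item[(i)] $\cl O_u\subseteq O_{p(u)}$ and $\diam O_u<2^{-\lh u}$;
\item[(ii)] $\dot O_u\subseteq\dot O_{u^*}$;
\item[(iii)] if $u\neq u'$ and $p(u)=p(u')$, then
  $\ddot O_u\cap\ddot O_{u'}=\emptyset$.
\end{itemize}

Let us see that such boxes suffice. Since $W$ is closed, (i) shows that
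$\bigcap_k O_{t_k(x)}$ consists of a single point $w\in W$. Put
$\dot\varphi(x)=\dot w$ and $\ddot\varphi(x)=\ddot w$. Then
$(\dot\varphi(x),\ddot\varphi(x))\in A$, which means that
$A\circ\dot\varphi=\ddot\varphi\circ P$.

\begin{claim}
  $\ddot\varphi$ is an embedding for the Baire topology.
\end{claim}

\begin{proof}
  We have $\ddot\varphi(x)\in\ddot O_{t_k(x)}$, each $t_k$ is locally
  constant, and the diameters tend to $0$. So $\ddot\varphi$ is
  continuous.

  Suppose that $\ddot\varphi(z)$ lies in the neighborhood
  $\ddot O_{t_k(x)}$ of $\ddot\varphi(x)$. By (i), it lies in
  $\ddot O_{t_j(x)}\cap\ddot O_{t_j(z)}$ for all $j\leq k$. Starting
  from $t_0(z)=o=t_0(x)$ and applying (iii) $k$ times, we obtain
  $t_k(z)=t_k(x)$, and hence $z\har k=x\har k$. Thus $\ddot\varphi$ is
  injective and its inverse is continuous.
\end{proof}

\begin{claim}
  $\dot\varphi$ is an embedding for the Cantor topology.
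\end{claim}

\begin{proof}
  The history $h_n(x)$ is an initial segment of $t_n(x)$, so (ii) gives
  $\dot\varphi(x)\in\dot O_{h_n(x)}$. Each $h_n$ is locally constant in
  the Cantor topology and the diameters tend to $0$, so $\dot\varphi$
  is continuous. It is injective because $A\circ\dot\varphi$ is. As
  the domain is compact, $\dot\varphi$ is an embedding.
\end{proof}

\subsection{Construction of the boxes}\label{sec:scheme}

List $T$ in order of nondecreasing length and choose the boxes one at a
time. Let $S$ be the finite set of histories treated so far. Besides
the boxes $O_r$, which never change, we keep positive sets
$C_r\subseteq W\cap O_r$, for $r\in S$, which may shrink at later
steps. We require that for all $r\in S\setminus\{o\}$:
\begin{itemize}
\item[(iv)] $C_r\subseteq\sh(C_{p(r)})$;
\item[(v)] $\ddot C_{p(r)}\cap\cl\ddot O_r=\emptyset$.
\end{itemize}
Begin with $O_o=E$ and $C_o=W$.

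Let $u$ be the next history on the list. Put $v=p(u)$ and
$U=\dot O_{u^*}$. We will choose $O_u$ around a point of $C_v|U$.

\begin{claim}\label{cl:positive}
  $C_v|U$ is positive.
\end{claim}

\begin{proof}
  The set $C_{u^*}|U=C_{u^*}$ is positive. If $r\neq o$ and $C_r|U$ is
  positive, then any of its points witnesses, by (iv), that
  $C_{p(r)}|U$ is positive. By \eqref{eq:anc}, repeating this leads
  from $u^*$ to $v$.
\end{proof}

To keep (v) we will have to replace $C_v$ by $C_v^V$, where
$V=\ddot O_u$, and then to restore (iv). Accordingly, for an open
$V\subseteq H$ and $r\in S$ define, by recursion on $\lh r$,
$$
C_r(V)=
\begin{cases}
  C_v^V & \text{if }r=v,\\
  C_r\cap\sh\big(C_{p(r)}(V)\big) &
    \text{if $r\neq v$ and $v$ is an ancestor of $r$},\\
  C_r & \text{otherwise}.
\end{cases}
$$
These sets satisfy (iv): in the second case by definition, and in the
other two because $C_{p(r)}(V)=C_{p(r)}$. Call $V$ \textit{harmless} if
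$C_r(V)$ is positive for all $r\in S$. The sets $C_r(V)$ grow as $V$
shrinks, so an open subset of a harmless set is harmless.

\begin{claim}\label{cl:harmless}
  All but finitely many points of $H$ have a harmless neighborhood.
\end{claim}

\begin{proof}
  If $V$ and $V'$ have disjoint closures, then
  $$C_r=C_r(V)\cup C_r(V')\quad\text{for all }r\in S.$$
  This is clear in the first and third cases of the definition. In the
  second, induction, \eqref{eq:union} and (iv) give
  $$C_r(V)\cup C_r(V')=C_r\cap\sh(C_{p(r)})=C_r.$$
  So $C_r(V)$ and $C_r(V')$ are not both null. Consequently, among any
  $|S|+1$ open sets with pairwise disjoint closures at least one is
  harmless. Any $|S|+1$ distinct points have such neighborhoods, so at
  most $|S|$ points lack a harmless one.
\end{proof}

Now, for almost every $w\in C_v|U$, every sufficiently small box $O$
containing $w$ has the following three properties.
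\begin{itemize}
\item[(A)] Conditions (i)--(iii) hold on $S\cup\{u\}$ if we put
  $O_u=O$.
\item[(B)] $\ddot O$ is harmless.
\item[(C)] $w\in\sh(C_v^{\ddot O})$.
\end{itemize}
Indeed, (A) holds because $w\in O_v$, $\dot w\in U$ and, by (v),
$\ddot w\notin\cl\ddot O_r$ for each of the finitely many $r\in S$ with
parent $v$. Property (B) follows from Claim~\ref{cl:harmless}, since
the points $w$ with $\ddot w$ in a given finite set form a null set.
Property (C) is Lemma~\ref{lem:shadow} for $X=C_v$.

By Claim~\ref{cl:positive}, and since there are only countably many
boxes, some box $O$ satisfies (A)--(C) for a positive set of points
$w\in O\cap(C_v|U)$. Let $O_u=O$, let $C_u$ be this positive set, and
replace $C_r$ by $C_r(\ddot O)$ for each $r\in S$.

Conditions (i)--(iii) hold by (A), and the new sets are positive by
(B). For $r\in S\setminus\{o\}$ we have already checked (iv), and (v)
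persists because the sets only shrink. For $r=u$, condition (iv) is
(C), and (v) holds because $C_v$ has been replaced by $C_v^{\ddot O}$.
This completes the inductive step, and with it the proof of
Theorem~\ref{main}.\qed

\end{document}
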